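# An asymptotic formula for the number of period sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa_n$ be the number of period sets (autocorrelations) of words of length $n$. Rivals, Sweering and Wang proved the Guibas–Odlyzko conjecture that $\ln\kappa_n/\ln^2 n$ converges, but the best upper and lower bounds for $\kappa_n$ still differ by a superpolynomial factor. We determine $\kappa_n$ up to a factor $1+O(1/\ln n)$ and find the limit laws of a uniformly random period set. We also prove an upper bound for all $n$ conjectured by Flammenkamp in 1984, and show that the number of correlation matrices of $k$ words is $\kappa_n^{k+o(1)}$.

## 1. Introduction

An integer $p\in[1,n]$ is a *period* of a word $w$ of length $n$ if $w[i]=w[i+p]$ whenever both sides are defined. (Many authors list the trivial period as $0$ instead of $n$. This changes no count.) Let $\kappa_n$ be the number of sets that occur as the set of all periods of a word of length $n$, with $\kappa_0=1$. Guibas and Odlyzko [3] showed that the same sets occur over every alphabet with at least two letters, so we may use any alphabet.

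We write $\lg=\log_2$ and $N=\lg n$. The number of partitions of $n$ into powers of two is $\mathrm{bp}(n)$.

### Previous results

Guibas and Odlyzko [3] proved
$$\frac1{2\ln 2}+o(1)\le\frac{\ln\kappa_n}{\ln^2n}\le\frac1{2\ln(3/2)}+o(1) \tag{1}$$
and conjectured that the ratio converges. Rivals and Rahmann [7] related their construction to binary partitions and obtained
$$\ln\kappa_n\ge\frac{(\ln n-\ln\ln n)^2}{2\ln2}+0.4139\ln n-O(\ln\ln n).$$
Rivals, Sweering and Wang [8] settled the conjecture by proving
$$\ln\kappa_n\le\frac{\ln^2n}{2\ln 2}+\frac32\ln n .$$
They also showed that the number of correlations of one word of length $n$ over another is $\delta_n=\sum_{m\le n}\kappa_m$.

To my knowledge these are the best known bounds. They leave $\kappa_n$ undetermined within a factor $n^{(1+o(1))\lg\ln n}$. The distribution of period sets by least period has been explored computationally by Rivals [6].

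### New results

Let $\rho_m$ be the number of period sets of length $m$ with least period at most $m/2$, and put $\rho_0=1$. The sequence begins $1,0,1,1,2,2,4,3,6$. For $\operatorname{Re}s>0$ define
$$r(s)=\sum_{m\ge0}\rho_me^{-ms},\qquad E(s)=\exp\Big(\frac{\ln^2s}{2\ln2}-\frac{\ln s}2\Big),\qquad B(s)=E(s)\prod_{j\ge1}\frac{e^{s/2^j}-1}{s/2^j}.$$
For real $x$ define
$$\Psi(x)=\sum_{h\in\mathbb Z}\frac{r(2^{h-x})}{B(2^{h-x})}.$$

**Theorem 1.** *The series $\Psi$ converges to a positive real-analytic function of period $1$. If $x=x(n)$ is defined by $x2^x=n$, then*
$$\boxed{\ \kappa_n=\Psi(x)\,\frac{e^x\,2^{x(x-1)/2}}{\sqrt{2\pi x}}\Big(1+O\Big(\frac1{\ln n}\Big)\Big).\ }$$
*In particular, with $y=\lg(n/\lg n)$,*
$$\kappa_n\sim\frac{\Psi(y)}{\sqrt{2\pi}}\;n^{\lg e-1/2}\;2^{y^2/2}.$$
*Moreover $\kappa_n=\Theta(\mathrm{bp}(n))$ and $\delta_n=2^x\kappa_n(1+O(1/\ln n))$.*

Using only $\rho_0,\dots,\rho_m$ in the series gives $\Psi$ with uniform error $O(m^{-1/4})$ (Section 5). I do not have a closed form for $\Psi$, and I do not prove that it is non-constant.

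**Theorem 2.** *Choose one of the $\kappa_n$ period sets uniformly at random, and let $p$ be its least period.*

1. *$\Pr(p\le n/2)=n^{-\lg(3/2)+o(1)}$.*
2. *$(2p/n-1)\lg n$ converges in distribution to an exponential variable of mean $1$.*
3. *The number of periods differs from $\lg n-\lg\lg n$ by a quantity that is bounded in probability.*

Part 3 follows from an explicit limit law, (10) below, which holds in total variation.

Flammenkamp conjectured in 1984 (see [9]) that $\kappa_n\le G(n)$, where $G(0)=1$ and $G(n)=2\sum_{0\le m<n/2}G(m)$. We prove a stronger bound.

**Theorem 3.** *For every $n\ge1$,*
$$\tfrac12\mathrm{bp}(n+1)\le\kappa_n\le\tfrac12\mathrm{bp}(2n)\le G(n).$$

The first inequality is the known construction [3, 7]. For comparison, $\kappa_{50}=2249$, our upper bound is $4914$, and the bound of [8] is about $2.2\cdot10^7$.

Finally, an *overlap* of words $u_1,\dots,u_k$ of length $n$ is a triple $(i,j,\ell)$, with $1\le\ell\le n$, such that the prefix of $u_i$ and the suffix of $u_j$ of length $\ell$ are equal. The set of all overlaps is the *correlation matrix*, which governs the enumeration of texts avoiding these words [4]. Let $\kappa_n^{(k)}$ be the number of correlation matrices. Applying [8] to each of the $k^2$ entries gives $\kappa_n^{(k)}\le\kappa_n^{k^2+o(1)}$. The true exponent is $k$.

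**Theorem 4.** *For fixed $k$, over any alphabet with at least two letters,*
$$\kappa_n^k\le\kappa_n^{(k)}\le\kappa_n^k\exp\big(O_k(\ln^{3/2}n\,\ln\ln n)\big).$$
*Hence $\ln\kappa_n^{(k)}/\ln^2n\to k/(2\ln2)$.*

**Method.** The main step is Proposition 7, which shows that $\kappa_n$ satisfies the binary partition recurrence up to a polynomially small relative error. The division into two cases according to the least period comes from [3]. The halving argument in Lemma 6 adapts the main idea of [8]. The analytic part is modelled on the treatment of binary partitions by Mahler [5] and de Bruijn [1].

## 2. Chains

The *chain* of a word of length $n$ is the set $L$ of all $\ell\in[0,n]$ for which its prefix and suffix of length $\ell$ agree. It contains $0$ and $n$, and $p\geq1$ is a period exactly when $n-p\in L$. So there are $\kappa_n$ chains of length $n$, and we may speak of the periods of a chain.

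We write $|L|=n$ for the length, $\#L$ for the number of elements, and $L_\ell=L\cap[0,\ell]$. A *dyadic block* is an interval $[2^s,2^{s+1})$.

We use the theorem of Fine and Wilf [2]: a word with periods $p,q$ and length at least $p+q-\gcd(p,q)$ has period $\gcd(p,q)$. The following facts are standard.

**Lemma 5.** *Let $L$ be a chain of length $n\ge1$ with least period $p$.*

(a) *For $\ell\in L$, the set $L_\ell$ is the chain of the prefix of length $\ell$. Every period $q\le\ell$ of $L$ is a period of $L_\ell$.*

(b) *If $q$ is a period and $p+q\le n+1$, then $p\mid q$. The elements of $L$ that are at least $p$ are exactly the numbers $n-ip\ge p$ with $i\ge0$.*

(c) *Let $q$ be a period. If $q\le\ell\in L$, then a divisor of $q$ is a period of $L$ if and only if it is a period of $L_\ell$. For $\ell=q+(n\bmod q)$, the chain $L$ is determined by $n$, $q$ and $L_\ell$.*

(d) *The elements of $L$ in a dyadic block form an arithmetic progression.*

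(e) *If $L'$ is a chain of length $m\ge0$ and $\ell>2m$, then $L'\cup\{\ell\}$ and $L'\cup\{\ell,2\ell-m\}$ are chains.*

*Proof.* Part (a) is immediate. Part (b) follows from Fine–Wilf and the fact that multiples of a period, up to $n$, are periods.

(c) A divisor of $q$ is a period of either word exactly when it is a period of their common prefix of length $q$. For the second statement, if $n<2q$ then $\ell=n$. Otherwise $p\mid q$ by (b), so $p$ is the least divisor of $q$ that is a period of $L_\ell$. Then (b) gives the elements above $\ell$.

(d) Let $a<b<c$ be consecutive elements with $c<2a$. The least period of $L_c$ is $c-b<a$, so $a=c-2(c-b)$ by (b).

(e) Let $w$ have chain $L'$, and let $v$ consist of $\ell-2m$ distinct new letters. The positions of the first letter of $v$ show that $wvw$ and $wvwvw$ both have least period $\ell-m$. Now apply (a). ∎

Call a chain of length $n\ge1$ *free* if its least period exceeds $n/2$. Equivalently, its second largest element is less than $n/2$. Call all other chains, including $\{0\}$, *periodic*. Put
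$$D(z)=\sum_{0\le m<z}\kappa_m.$$
By (a) and (e) there are exactly $D(n/2)$ free chains of length $n$. Therefore
$$\kappa_n=D(n/2)+\rho_n\qquad(n\ge0). \tag{2}$$

## 3. Periodic chains are rare

**Lemma 6.** *Fix $0<\varepsilon<1$. The number of chains of length $n$ with more than $n^\varepsilon$ elements is at most $2^{(1-\varepsilon^2)N^2/2+O(N\lg N)}$.*

*Proof.* We encode a chain $L$ by a process with states $(\ell,q)$, where $\ell\in L$ and $q$ is a period of $L_\ell$. It starts at $(n,n)$.

In state $(\ell,q)$, put $b=\ell\bmod q$, so that $b,\,q+b\in L$. Let $p\le q$ be the least period of $L_{q+b}$. There are three types of step.

1. If $p<q$, go to $(q+b-p,\ \min(p,q-p))$.
2. If $p=q$ and $b>0$, go to $(b,b)$.
3. If $p=q$ and $b=0$, stop.

The new state in type 1 is valid. Indeed, $q-p$ is a period of $L_{q+b-p}$ because $b\in L$, and if $p\le q-p$ then so is $p$, by Lemma 5(a).

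Record the type of each step. For type 1, also record the new value of $q$ and whether it equals $p$. This record determines all the states. It then determines $L$ from the bottom up, since $L_{q+b}=L_{q+b-p}\cup\{q+b\}$ and Lemma 5(c) recovers $L_\ell$.

The value of $q$ never increases, and a step of type 1 at least halves it. Two steps of type 2 are never consecutive. So there are $O(N)$ steps, and the recorded values lie in distinct blocks $[2^s,2^{s+1})$ with $0\le s\le N$. The number of records using a given set $J$ of block indices is at most
$$2^{O(N)+\sum_{s\in J}s}.$$

Now suppose $\#L>n^\varepsilon$. Some two consecutive positive elements of $L$ have ratio at most $n^{1/(\#L-2)}$. If $m$ is the larger one, the least period $d$ of $L_m$ satisfies
$$d/m\le\ln n/(n^\varepsilon-2).$$
In a state with $q\le m/2$ we have $q+b<m$, and hence $p\le d$. The next value of $q$, if there is one, is at most $p$. Thus at most one recorded value lies in $(d,m/2]$.

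It follows that $J$ omits at least $u=\varepsilon N-O(\lg N)$ indices, so
$$\sum_{s\in J}s\le \frac{N(N+1)}2-\frac{u(u-1)}2.$$
Summing over the $2^{O(N)}$ sets $J$ proves the lemma. ∎

**Proposition 7.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that $\rho_n\le C_\varepsilon n^\varepsilon D(n/3)$ for all $n\ge1$.*

*Proof.* We may assume that $\varepsilon<1$ and, since $D(n/3)\ge1$, that $n$ is large. Put $W=n^{\varepsilon/6}$. By (1), $\lg D(n/3)\ge(\frac12-o(1))N^2$. So by Lemma 6 at most $D(n/3)$ chains of length $n$ have more than $W$ elements. We count the periodic chains with at most $W$ elements.

Let $K$ be a periodic chain of positive length with least period $p$. Put $b=|K|\bmod p$ and $\ell=p+b$, and call $K_\ell$ the *parent* of $K$. By Lemma 5(b), for some $\mu\ge1$,
$$K=K_\ell\cup\{\ell+i(\ell-b):1\le i\le\mu\},\qquad b\in K_\ell,\quad b<\ell. \tag{3}$$
Also $|K|\ge\ell+p>3\ell/2$. The *label* of this step consists of $\mu$ and the rank of $b$ in $K$, counted from below. The parent and the label determine $K$. For chains with at most $W$ elements there are at most $W^2$ labels.

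Starting from a periodic chain $L$ of length $n$, pass to parents until a free chain is reached or three steps have been made.

If three steps are made, the resulting chain has length less than $(2/3)^3n<n/3$. This accounts for at most $W^6D(n/3)$ chains $L$.

Otherwise, after one or two steps we reach a free chain $L'\cup\{\ell\}$ with $m=|L'|<\ell/2$. The step (3) from this chain uses some $b\le m$, so $n\ge2\ell-m>3m$. There are therefore at most $D(n/3)$ choices for $L'$.

We claim that $L'$, the labels and $n$ determine $\ell$. Fix $L'$ and the labels. By (3), the successive elements of $L$ are fixed affine functions of $\ell$. Their slopes are $0$ on $L'$, then $1$ at $\ell$, and strictly increasing after that. The last assertion follows by induction, because in (3) the top element of the parent has larger slope than $b$. So $n$ is an affine function of $\ell$ with positive slope, which proves the claim.

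This case accounts for at most $(W^2+W^4)D(n/3)$ chains. ∎

## 4. Generating functions

Let $f(s)=\sum_{n\ge0}\kappa_ne^{-ns}$, which converges for $\operatorname{Re}s>0$ by (1). For a positive integer $j$,
$$\sum_nD(n/j)e^{-ns}=\frac{f(js)}{e^s-1}.$$
Thus (2) reads $f(s)=f(2s)/(e^s-1)+r(s)$.

The function $B$ is holomorphic and has no zeros in $\operatorname{Re}s>0$, and $B(s)=E(s)(1+O(|s|))$ as $s\to0$. The definitions give
$$B(2s)=(e^s-1)B(s),\qquad E(zt)=E(z)E(t)\,z^{\lg t}\quad(t>0,\ \operatorname{Re}z>0). \tag{4}$$
So $\omega=f/B$ satisfies
$$\omega(s)=\omega(2s)+r(s)/B(s). \tag{5}$$

**Lemma 8.** (a) *For $0<t\le1$ we have $r(t)/B(t)=O(t^{1/2})$.*

(b) *For $s=t(1+iv)$ with $t>0$ and $-\frac12\le v\le\frac12$, the series*
$$\sum_{h\in\mathbb Z}\frac{r(2^ht)}{|B(2^hs)|}$$
*converges locally uniformly and is bounded by an absolute constant.*

*Proof.* (a) Apply Proposition 7 with $\varepsilon=0.01$, and use $n^\varepsilon\le t^{-\varepsilon}e^{\varepsilon nt}$. With $\lambda=3(1-\varepsilon)$ this gives
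$$r(t)\le1+O\big(t^{-1-\varepsilon}f(\lambda t)\big).$$
By (4), $B(\lambda t)=O(t^{\lg\lambda}B(t))$ on $(0,1]$. Also $\lg\lambda-1-\varepsilon>1/2$ and $B(t)\ge t^{-1/2}$. Hence, for a constant $C$,
$$r(t)/B(t)\le Ct^{1/2}(1+\omega(\lambda t))\qquad(0<t\le1). \tag{6}$$

Put $M_j=1+\max\{\omega(t):2^{-j}\le t\le3\}$ for $j\ge0$. If $2^{-j-1}\le t\le2^{-j}$, then $2t$ and $\lambda t$ lie in $[2^{-j},3]$. So (5) and (6) give
$$M_{j+1}\le(1+C2^{-j/2})M_j.$$
Thus $\omega$ is bounded on $(0,3]$, and (6) proves (a).

(b) The sum is invariant under $s\mapsto2s$, so assume $1\le t\le2$.

For $h\ge0$ we have $r(2^ht)\le r(1)$, and $|B(2^hs)|\ge(e-1)^h|B(s)|$ by (4).

For $h<0$ put $\tau=2^ht\le1$. Since $\lg|1+iv|<1/4$, (4) gives
$$|B(2^hs)|\asymp B(\tau)\,\tau^{\lg|1+iv|}\ge B(\tau)\,\tau^{1/4}.$$
By (a), the term of index $h$ is $O(2^{h/4})$. So both tails decay geometrically. ∎

Since $|r(s)|\le r(\operatorname{Re}s)$, the sum $\sum_{h\in\mathbb Z}r(2^hs)/B(2^hs)$ is holomorphic in the sector $|\operatorname{Im}s|<\frac12\operatorname{Re}s$. Its value at $s=2^{-x}$ is $\Psi(x)$. Hence $\Psi$ is real-analytic. It is clearly positive and of period $1$.

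## 5. Proofs of Theorems 1 and 2

Given a chain, delete its largest element repeatedly for as long as the chain is free. Call the periodic chain $C$ that remains the *core*, and the number $h$ of deletions the *height*.

By Lemma 5(e), the chains with core $C$ and height $h$ arise from $C$ by $h$ successive extensions $\ell\mapsto2\ell+g$, with arbitrary integers $g\ge1$. Their generating function by length is
$$e^{-|C|2^hs}\prod_{j=0}^{h-1}\frac1{e^{2^js}-1}=B(s)\,\frac{e^{-|C|2^hs}}{B(2^hs)}. \tag{7}$$

From now on $x2^x=n$. Put
$$T(n)=\frac{e^x2^{x(x-1)/2}}{\sqrt{2\pi x}},\qquad w_x(C,h)=\frac{\exp(-|C|2^{h-x})}{B(2^{h-x})}.$$
The sum of $w_x(C,h)$ over all periodic $C$ and all $h\in\mathbb Z$ is $\Psi(x)$.

**Proposition 9.** *Let $\mathcal A$ be any set of pairs $(C,h)$ with $C$ periodic and $h\ge1$. The number of chains of length $n$ whose core and height form a pair in $\mathcal A$ is*
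$$T(n)\Big(\sum_{(C,h)\in\mathcal A}w_x(C,h)+O(1/x)\Big).$$
*The implied constant does not depend on $\mathcal A$.*

*Proof.* Assume $n$ is large. Put $t=2^{-x}$, so that $nt=x$ and $T(n)=tE(t)e^x/\sqrt{2\pi x}$. Write the sum of (7) over $\mathcal A$ as $A(s)=B(s)\Omega(s)$. Then $\Omega(t)=\sum_{\mathcal A}w_x(C,h)$, and the required number is
$$\frac1{2\pi}\int_{-\pi}^{\pi}A(s)e^{ns}\,d\theta,\qquad s=t+i\theta .$$

*The range $|\theta|\ge t/4$.* Put
$$\sigma_j=\frac{e^{2^jt}-1}{|e^{2^js}-1|}=\Big(1+\frac{\sin^2(2^{j-1}\theta)}{\sinh^2(2^{j-1}t)}\Big)^{-1/2}\le1 .$$
The integrals of $\sigma_0$ and $\sigma_1$ over $[-\pi,\pi]$ are $O(tx)$. By (7),
$$|A(s)|\le B(t)\sum_{h\ge1}\frac{r(2^ht)}{B(2^ht)}\,\sigma_0\cdots\sigma_{h-1}.$$
Let $K=\lfloor x/4\rfloor$. Using Lemma 8(a) for $h\le K$ and Lemma 8(b) for $h>K$, we get
$$|A(s)|=O\big(E(t)\,(t^{3/8}\sigma_0+\sigma_0\cdots\sigma_{K-1})\big).$$
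The integral of $t^{3/8}\sigma_0$ is $O(t^{11/8}x)$. We bound the product in two ranges.

- If $\sqrt t\le|\theta|\le\pi$, then $\sigma_0=O(\sqrt t)$. The integral of $\sigma_0\sigma_1$ over this range is $O(t^{3/2}x)$.
- If $t/4\le|\theta|\le\sqrt t$ and $j<K$, then $2^j|\theta|\le t^{1/4}$. So $\sigma_j\le(1+\frac1{16})^{-1/2}+o(1)<0.99$. The integral of the product over this range is $O(0.99^Ktx)$.

Altogether, $|\theta|\ge t/4$ contributes $O(t^{1+c}E(t)e^x)$ for some absolute $c>0$. This is $O(T(n)/x)$.

*The range $|\theta|\le t/4$.* Write $s=t(1+iv)$. By (4) the contribution is
$$\frac{tE(t)e^x}{2\pi}\int_{-1/4}^{1/4}e^{x(iv-\ln(1+iv))}Z(v)\,dv,\qquad Z(v)=E(1+iv)\frac{B(s)}{E(s)}\Omega(s).$$
By Lemma 8(b), $\Omega$ is holomorphic in $|\operatorname{Im}s|<\frac12\operatorname{Re}s$ and is bounded there independently of $\mathcal A$. Cauchy's estimates show that $Z,Z',Z''$ are bounded on $[-\frac14,\frac14]$, uniformly in $n$ and $\mathcal A$. Also $Z(0)=\Omega(t)+O(t)$.

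The exponential factor has modulus $(1+v^2)^{-x/2}$, so the range $|v|>x^{-1/3}$ is negligible. For $|v|\le x^{-1/3}$ the integrand is
$$e^{-xv^2/2}\Big(Z(0)+Z'(0)v+\tfrac i3Z(0)xv^3+O(v^2+xv^4+x^2v^6)\Big).$$
The odd terms integrate to zero. So the integral equals $\sqrt{2\pi/x}\,(Z(0)+O(1/x))$, as required. ∎

**Proof of Theorem 1.** Take for $\mathcal A$ all pairs with $h\ge1$. By Lemma 8(a), the terms with $h\le0$ contribute $O(2^{-x/2})$ to $\Psi(x)$. Therefore
$$D(n/2)=T(n)\big(\Psi(x)+O(1/x)\big). \tag{8}$$

Regard $x$ and $T$ as functions of a real variable $n$. Then $d\ln n/dx=\ln2+1/x$, and a direct calculation gives $d\ln T/d\ln n=x-\frac12$. Integrating, we find that uniformly for $\lambda$ in a compact subset of $(0,\infty)$,
$$x(\lambda n)=x+\lg\lambda+O(1/x),\qquad T(\lambda n)=\lambda^xE(\lambda)\,T(n)\,(1+O(1/x)). \tag{9}$$

Since $D(z)=D(\lceil2z\rceil/2)$, equations (8) and (9) give $D(n/3)\asymp(2/3)^xT(n)$. As $x\sim N$, Proposition 7 yields
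$$\rho_n\le n^{-\lg(3/2)+o(1)}T(n).$$
The main formula now follows from (2) and (8).

For the second formula, the equation $x=N-\lg x$ gives
$$x=y+\frac{\lg N}{N\ln2}+O\Big(\frac{\lg^2N}{N^2}\Big).$$
Substituting, we get $\lg(\sqrt{2\pi}\,T(n))=y^2/2+(\lg e-\frac12)N+o(1)$ and $\Psi(x)\sim\Psi(y)$.

Next, $\delta_n=D((2n+1)/2)$. The formula for $\delta_n$ follows from (8), (9), $E(2)=1$ and the periodicity of $\Psi$.

Finally, let $g(n)$ count the chains of length $n$ with core $\{0\}$. Then $g(0)=1$ and $g(n)=\sum_{0\le m<n/2}g(m)$. The recurrence $\mathrm{bp}(n)=\sum_{0\le m\le n/2}\mathrm{bp}(m)$ gives $g(n)=\frac12\mathrm{bp}(n+1)$ for $n\ge1$. Proposition 9 gives $g(n)\asymp T(n)$. Hence $\kappa_n\asymp\mathrm{bp}(n)$. ∎

**Proof of Theorem 2.** *Part 1.* The upper bound was just proved. For the lower bound, let $m<n/3$ with $m\equiv n\pmod2$. By Lemma 5(e), every chain $L'$ of length $m$ gives a periodic chain $L'\cup\{(n+m)/2,\,n\}$, and these chains are distinct.

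There are $\asymp n/x=2^x$ such $m$ with $m\ge(1-1/x)n/3$. Each has $\kappa_m\asymp3^{-x}\kappa_n$ by Theorem 1 and (9). So $\rho_n/\kappa_n$ is at least a constant times $(2/3)^x=n^{-\lg(3/2)+o(1)}$.

*Part 2.* Fix $z\ge0$. The number of chains with $p>\frac n2(1+z/N)$ is $D(\frac n2(1-z/N))$. By (8) and (9), this is $(e^{-z}+o(1))\kappa_n$.

*Part 3.* Proposition 9 is uniform in $\mathcal A$. Pairs with $h\le0$ have polynomially small mass, both for a random chain and under $w_x$. So the core and height of a random chain satisfy
$$d_{\mathrm{TV}}\Big(\text{law of }(C,h),\ \frac{w_x}{\Psi(x)}\Big)=O(1/\ln n). \tag{10}$$
The number of periods is $\#C-1+h$, and $x=\lg n-\lg\lg n+o(1)$. It remains to show that $h-x$ and $|C|$ are bounded in probability under $w_x/\Psi(x)$, uniformly in $x$.

For $h-x$ this is the geometric decay in the proof of Lemma 8(b). For $|C|$, put $\tau=2^{h-x}$ and consider the total weight of the pairs with $|C|>m$. The terms with $\tau\le m^{-1/2}$ contribute $O(m^{-1/4})$ by Lemma 8(a). Each remaining $h$ contributes at most
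$$e^{-m\tau/2}\,\frac{r(\tau/2)}{B(\tau)}\le2\sqrt m\,e^{-\sqrt m/2}\,\frac{r(\tau/2)}{B(\tau/2)},$$
by (4). So the total weight is $O(m^{-1/4})$. This proves part 3, and also the truncation estimate stated after Theorem 1. ∎

## 6. Proof of Theorem 3

The lower bound is $\kappa_n\ge g(n)$. For the upper bounds define, for $n\ge0$,
$$H(n)=1+\sum_{1\le j<n}H(\min(j,n-j)),\qquad S(m)=\sum_{j=1}^mH(j).$$
Then $H(0)=H(1)=1$, and $H(n)=H(n-1)+H(\lfloor n/2\rfloor)$ for $n\ge2$. So $H$ is nondecreasing. Since $\mathrm{bp}(2n)$ satisfies the same recurrence, $H(n)=\frac12\mathrm{bp}(2n)$ for $n\ge1$.

**Lemma 10.** $\displaystyle\sum_{a=1}^m\sum_{d\mid a}H(d-1)\le S(m)$.

*Proof.* Let $m\ge1$ and $U(m)=\sum_{d=1}^mH(d-1)=1+S(m-1)$. The terms with $d=a$ sum to $U(m)$. So we must show
$$V(m):=\sum_{j=2}^mU(\lfloor m/j\rfloor)\le H(m)-1.$$
The first cases are:

| $m$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
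|---|---|---|---|---|---|---|---|---|---|
| $V(m)$ | 0 | 1 | 2 | 4 | 5 | 9 | 10 | 15 | 18 |
| $H(m)-1$ | 0 | 1 | 2 | 4 | 6 | 9 | 12 | 17 | 22 |

For $m\ge10$ put $h=\lfloor m/2\rfloor$. Then $\lfloor m/3\rfloor\le h-2$. Grouping the terms $j=2i$ and $j=2i+1$ for $i\ge2$, and using induction, we get
$$V(m)\le U(h)+U(h-2)+2V(h)\le S(h)+S(h-3)+H(h).$$
Since $H(h)\le H(h-1)+H(h-2)$, this is at most $S(h)+S(h-1)=H(2h)-1\le H(m)-1$. ∎

Call a period *primitive* if none of its proper divisors is a period. The least period is primitive, and every period is a multiple of a primitive one. We prove the following two statements together by induction on $q\ge1$.

- **(I)** For every $\ell\ge q$, at most $H(q-1)$ chains of length $\ell$ have $q$ as a primitive period.
- **(II)** $\kappa_q\le H(q)$.

Both are clear for $q=1$, and (II) also holds for $q=0$. Let $q\ge2$.

*Proof of (I).* By Lemma 5(c) we may assume $\ell=q+b$ with $0\le b<q$. Put $c_j=H(\min(j,q-1-j))$, so that
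$$H(q-1)=1+\sum_{j=1}^{q-2}c_j.$$
Sort the chains by their least period $p$. If $p<q$, then $p\nmid q$. So $p\ne q/2$, and $p\ge b+2$ by Lemma 5(b).

- If $p=q$, the chain is determined by $L_b$. There are at most $\kappa_b\le H(b)\le1+\sum_{1\le j<b}c_j$ such chains.
- For each $p$ with $b+2\le p<q/2$, induction gives at most $H(p-1)=c_{p-1}$ chains.
- If $p\ge b+2$ and $q/2<p<q$, put $a=q-p$. The chain is determined by $L_{b+a}$, which has period $a$. By induction there are at most $\sum_{d\mid a}H(d-1)$ possibilities. These values of $a$ form an initial segment of the positive integers, and $H(a)=c_{p-1}$. By Lemma 10, the total over these $p$ is at most the sum of their $c_{p-1}$.

No $c_j$ is used twice, so the total is at most $H(q-1)$.

*Proof of (II).* By (2) and induction,
$$\kappa_q\le1+\sum_{1\le m<q/2}H(m)+\sum_{1\le p\le q/2}H(p-1)\le H(q).$$

It remains to show $H\le G$. Since $G(2m-1)=G(2m)$, it suffices to prove $H(2m)\le G(2m)$, which we do by induction on $m\ge1$. For $1\le j<m$ the hypothesis gives $G(2j)\ge H(2j)$ and $G(2j-1)\ge H(2j-1)+H(j)$. Hence
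$$G(2m)=2+2\sum_{i=1}^{m-1}G(i)\ge2+2S(m-1)+2S(\lfloor m/2\rfloor).$$
Since $H(m)\le1+2S(\lfloor m/2\rfloor)$, the right side is at least $1+2S(m-1)+H(m)=H(2m)$. ∎

## 7. Proof of Theorem 4

The lower bound holds because the $k$ period sets can be chosen independently. Since $\lg\kappa_n=N^2/2-O(N\lg N)$, it suffices to prove
$$\lg\kappa_n^{(k)}\le kN^2/2+O(N^{3/2}\lg N).$$
In this section constants may depend on $k$, and $n$ is large.

Put $M=2^{\lceil\sqrt N\rceil}$. Call a word of length $\ell$ *repetitive* if its least period is at most $\ell/M$. An overlap is *repetitive* if its common word is, and *ordinary* otherwise. For fixed $i,j$, the lengths of the overlaps $(i,j,\ell)$, together with $0$, form the chain of the longest one.

### Repetitive overlaps

Suppose $d<d'$ are least periods of repetitive prefixes of $u_i$. Then $d'>(M-1)d$. Otherwise, Fine–Wilf applied to the prefix of length $Md$ would give it a period properly dividing $d'$. That would also be a period of the prefix whose least period is $d'$, a contradiction.

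So there are $O(\sqrt N)$ such periods $d$. For each of them, call the length of the longest prefix of $u_i$ with period $d$ a *break*. Define breaks for suffixes in the same way. There are $O(\sqrt N)$ breaks in all.

By Lemma 5(b) and (c), the lengths of the repetitive overlaps with given $i,j$ and least period $d$ form an arithmetic progression of difference $d$. Call it a *run*. There are $O(\sqrt N)$ runs. So the breaks and the repetitive overlaps have $2^{O(N^{3/2})}$ possibilities in total.

### Ordinary overlaps

A *cell* consists of the overlaps with given $i,j$ and length in a given dyadic block. There are $O(N)$ cells. By Lemma 5(d), the lengths in a cell form an arithmetic progression.

If its difference is $d$, then all terms after the first have least period $d$. Among those terms, the ordinary ones form an initial segment with fewer than $M$ members. In particular there are $O(MN)$ ordinary overlaps.

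Call an ordinary overlap *leading* if it is first or second in its cell. The other ordinary overlaps in a cell are determined by their number and the first two terms of the cell.

Order all overlaps by length, breaking ties by $(i,j)$. For an overlap $e=(i,j,\ell)$, let $a$ be the length of the last earlier overlap with first index $i$. Let $b$ be the length of the last earlier overlap with second index $j$. Use $0$ if there is none. Let $X$ consist of the lengths of the ordinary overlaps before $e$ and the last terms of all runs. Then $\#X=O(MN)$.

**Claim.** *Every ordinary overlap $e$ satisfies at least one of the following.*

- **(A)** $\ell=x_1+x_2-x_3$ *for some* $x_1,x_2,x_3\in X$.
- **(B)** $\beta\le\ell\le N\beta$ *for some break* $\beta$.
- **(C)** $a+b\le(1+1/N)\ell$.

*Proof.* Suppose (C) fails, so that $c=a+b-\ell>\ell/N$. Since $a,b\le\ell$, both are positive. Let $(i,j',a)$ and $(i',j,b)$ be the corresponding overlaps.

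If $a\notin X$, then $(i,j',a)$ is a non-final term of a run, of difference $d$ say. The next term does not precede $e$, so $a\le\ell\le a+d$. The word of $e$ then has period $d\le\ell/M$, a contradiction. Thus $a\in X$, and likewise $b\in X$. If $a=\ell$ or $b=\ell$, then (A) holds. So assume $a,b<\ell$.

Let $w$ be the word of $e$. Its prefix $w'$ of length $a$ is a suffix of $u_{j'}$. Its suffix $w''$ of length $b$ is a prefix of $u_{i'}$. They share $c$ positions of $w$, so $(i',j',c)$ is an overlap, and it precedes $e$. If it is ordinary, then (A) holds.

Otherwise it has least period $d\le c/M$. If both $w'$ and $w''$ had period $d$, then so would $w$, and $e$ would be repetitive. So one of them does not, which gives a break $\beta$ with $c\le\beta\le\ell$. Since $\ell<Nc$, (B) holds. ∎

### Counting

Assign one valid case to each leading overlap. The *frame* of the words consists of:

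- the breaks and the repetitive overlaps;
- for each cell, the number of ordinary overlaps and which of the first two terms are leading;
- the order and the assigned cases of the leading overlaps, each identified by its cell and its position in the cell.

There are $2^{O(N^{3/2})}$ frames. Fix one, and reveal the lengths of the leading overlaps in order. These lengths determine the correlation matrix. When $e$ is about to be revealed, the lengths of all ordinary overlaps before it are already determined. So we know a set of size $O(MN)$ that contains $X$.

*Case (A).* There are $O(N)$ such leading overlaps, each with $O(M^3N^3)$ choices. They contribute a factor $2^{O(N^{3/2})}$.

*Case (B).* Each break accounts for $O(\lg N)$ cells. So there are $O(\sqrt N\lg N)$ such leading overlaps, each with at most $n$ choices. They contribute a factor $2^{O(N^{3/2}\lg N)}$.

*Case (C).* For $1\le z\le n$, let $\nu(z)$ be the number of such leading overlaps of length at least $z$. Keep $2k$ registers, one for each first index and one for each second index, all initially equal to $z$. Scan all overlaps of length at least $z$ in order, and at $(i,j,\ell)$ set its two registers to $\ell$.

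The product of the registers never decreases. It starts at $z^{2k}$ and ends at no more than $n^{2k}$. For all but at most $2k$ of the scanned overlaps, the two old register values are $a$ and $b$. If such an overlap satisfies (C), it multiplies the product by
$$\frac{\ell^2}{ab}\ge\frac4{(1+1/N)^2}.$$
Therefore
$$\nu(z)\le2k+\frac{k\lg(n/z)}{1-\lg(1+1/N)}=k\lg(n/z)+O(1).$$
A leading overlap in the block $[2^s,2^{s+1})$ has at most $2^s$ choices. So the binary logarithm of the factor contributed by case (C) is at most
$$\sum_{1\le s\le N}\nu(2^s)\le kN^2/2+O(N).$$

Multiplying the three factors by the number of frames proves the theorem. ∎

## References

1. N. G. de Bruijn, On Mahler's partition problem, *Indag. Math.* 10 (1948), 210–220.
2. N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions, *Proc. Amer. Math. Soc.* 16 (1965), 109–114.
3. L. J. Guibas and A. M. Odlyzko, Periods in strings, *J. Combin. Theory Ser. A* 30 (1981), 19–42.
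4. L. J. Guibas and A. M. Odlyzko, String overlaps, pattern matching, and nontransitive games, *J. Combin. Theory Ser. A* 30 (1981), 183–208.
5. K. Mahler, On a special functional equation, *J. London Math. Soc.* 15 (1940), 115–123.
6. E. Rivals, Incremental computation of the set of period sets, SOFSEM 2025; arXiv:2410.12077.
7. E. Rivals and S. Rahmann, Combinatorics of periods in strings, *J. Combin. Theory Ser. A* 104 (2003), 95–113.
8. E. Rivals, M. Sweering and P. Wang, Convergence of the number of period sets in strings, *Algorithmica* 87 (2025), 690–711; also ICALP 2023 and arXiv:2209.08926.
9. T. Sillke, Autocorrelation range (program and notes), www.math.uni-bielefeld.de/~sillke/SEQUENCES/autocorrelation-range.c. Values of $\kappa_n$ are listed in OEIS A005434.
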